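# A short proof that factorization systems embed into double ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juran proved that orthogonal factorization systems on ∞-categories are equivalent to double ∞-categories in which every bottom-left corner has a unique filler. We give a shorter proof. Instead of constructing a category of corners and verifying its Segal condition, we take the category generated by the double category and write down its coslices. This needs one left fibration and one explicit homotopy.

## 1. The theorem

"Category" means ∞-category. We identify categories with complete Segal spaces [JT]. Thus $D_n=\operatorname{Map}([n],D)$, and $D_0$ is the core of $D$. We write $D(x,y)$ for mapping spaces. A *wide subcategory* is a functor that is an equivalence on cores and an inclusion of components on mapping spaces.

A *factorization system* is a category $D$ with wide subcategories $D^h$ and $D^v$ such that:

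- **(F1)** every arrow is a composite $vh$ with $h$ in $D^h$ and $v$ in $D^v$;
- **(F2)** for $h\colon a\to b$ in $D^h$ and $v\colon c\to d$ in $D^v$, the map $D(b,c)\to D(a,c)\times_{D(a,d)}D(b,d)$ is an equivalence.

Factorization systems, with the functors preserving both subcategories, form a category $\mathrm{OFS}$.

A *double category* is a bisimplicial space $X$ such that all $X_{m,\bullet}$ and $X_{\bullet,n}$ are categories. We picture a point of $X_{m,n}$ as a grid, $m$ squares wide and $n$ squares high, with arrows pointing right and down. We write
$$O=X_{0,0},\qquad H=X_{\bullet,0},\qquad V=X_{0,\bullet}.$$
We call $X$ a *factorization double category* if the map
$$X_{1,1}\longrightarrow V_1\times_O H_1$$
sending a square to its left and bottom edges is an equivalence. These form a full subcategory $\mathrm{DCat}^{\mathrm{OF}}$ of bisimplicial spaces.

For a category $D$, put $\operatorname{Sq}(D)_{m,n}=\operatorname{Map}([m]\times[n],D)$. For a factorization system $D$, let $\operatorname{Fact}(D)\subset\operatorname{Sq}(D)$ consist of the grids whose horizontal arrows lie in $D^h$ and whose vertical arrows lie in $D^v$.

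**Theorem** (Juran [J, Theorem 3.19]). *The functor $\operatorname{Fact}$ is an equivalence $\mathrm{OFS}\simeq\mathrm{DCat}^{\mathrm{OF}}$. That is, it embeds $\mathrm{OFS}$ fully faithfully into double categories, with essential image the factorization double categories.*

### Previous work

The analogue for ordinary categories is due to Štěpán [Š].

Juran constructs an inverse from the simplicial space of corners $[n]\mapsto\operatorname{Map}(\operatorname{Fact}(\operatorname{Ar}[n]),X)$. He proves its Segal condition by replacing $\operatorname{Fact}(\operatorname{Ar}[n])$ with a smaller bisimplicial set and filtering that by pushouts [J, Lemma 3.12]. He then proves completeness and constructs the two comparison maps separately. One of them uses the theorem that $\operatorname{Ar}[n]$ is the free factorization system on $[n]$, adapted from [HHLN, Proposition 4.8]. The later papers [BLR] and [G] quote the theorem from [J].

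Two recent papers treat parts of this picture. Raptis and Steimle [RS] study the left adjoint of $\operatorname{Sq}$. They show that it is modelled by the simplicial space of corners, and they reprove the Segal condition [RS, Corollary 3.2]. Their arguments use a colimit decomposition of the same arrow double categories. Fisher [F, Theorem 3.26] shows that $\operatorname{Fact}(D)\to\operatorname{Sq}(D)$ transposes to an equivalence, using the free factorization system on $[n]$.

### What is new

The new step is Proposition 3, which computes the left adjoint of $\operatorname{Sq}$ on a factorization double category directly, by exhibiting its coslices. Full faithfulness and the essential image both follow from this one computation.

The proof uses no arrow double categories, no filtrations by pushouts and no free factorization systems. There is no Segal condition to verify for the inverse functor. Both comparison maps come from an adjunction that exists for formal reasons. In exchange, we use the textbook theory of left fibrations.

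Computing the maps out of an object by letting the generators act on normal forms is an old idea. It is van der Waerden's trick [W], and the "encode–decode" method of [LS]. Our homotopy is a version of the classical contraction of a décalage.

## 2. Two standard lemmas

Both lemmas are known, and neither concerns double categories. We include proofs for completeness. For the first, compare [HTT, Proposition 5.2.8.17].

**Lemma 1.** *Wide subcategories $D^h,D^v$ of $D$ form a factorization system if and only if composition $\mu\colon D^h_1\times_{D_0}D^v_1\to D_1$ is an equivalence.*

*Proof.* Assume (F1) and (F2). The fibre of $\mu$ over $f\colon a\to d$ is the core of the full subcategory of $(D_{a/})_{/f}$ spanned by the factorizations $(h,v)$ as in (F1). This subcategory is nonempty. The space of maps from $(h,v)$ to $(h',v')$ is a fibre of the map in (F2) for $h$ and $v'$, so it is contractible. Hence the fibre of $\mu$ is contractible.

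Conversely, let $\mu$ be an equivalence. Then (F1) holds, and composition gives an equivalence
$$\operatorname*{colim}_{z\in D_0}\ D^h(a,z)\times D^v(z,d)\ \simeq\ D(a,d),$$
natural in $a\in (D^h)^{\mathrm{op}}$ and $d\in D^v$. So the square of mapping spaces in (F2) is a square of spaces over $D_0$. Its fibre over $z$ is the product square of the two maps $D^h(b,z)\to D^h(a,z)$ and $D^v(z,c)\to D^v(z,d)$. Such a square is cartesian, which gives (F2). ∎

Let $L$ be the left adjoint of the inclusion of categories into simplicial spaces. Its universal property has two immediate consequences.

- Every object of $LB$ is equivalent to a vertex of $B$, because $B\to LB$ factors through the full subcategory of such objects.
- A simplicial homotopy $[1]\times E\to E$ induces a natural transformation of endofunctors of $LE$, because it gives a map $E\to\operatorname{Fun}([1],LE)$.

A map $E\to B$ of simplicial spaces is a *left fibration* if the maps $E_n\to E_0\times_{B_0}B_n$ given by the initial vertex are equivalences. Left fibrations are stable under pullback and composition. If $B$ is a category, then so is $E$, and this is the usual notion [BdB, Corollary 1.19].

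We use two standard theorems about left fibrations of categories. They are classified by functors to the category $\mathcal S$ of spaces, compatibly with pullback [HTT, Theorem 2.2.1.2 and §3.3.2]. Pullback along one preserves colimits of categories (a consequence of the dual of [HTT, Proposition 3.3.1.3]; see also [AF]).

The next lemma is due to Rasekh [R]; see also [BS, Proposition 2.7].

**Lemma 2.** *If $E\to B$ is a left fibration of simplicial spaces, then $LE\to LB$ is a left fibration and $E\simeq B\times_{LB}LE$. In particular, the two maps have the same fibre over each vertex of $B$.*

*Proof.* Write $B=\operatorname{colim}_i[n_i]$ in simplicial spaces and put $E_i=[n_i]\times_BE$, so that $E=\operatorname{colim}_iE_i$. The left fibrations $E_i\to[n_i]$ are classified by a cocone of functors $[n_i]\to\mathcal S$, that is, by a functor $LB\to\mathcal S$. Let $F\to LB$ be the corresponding left fibration. Then $E_i\simeq[n_i]\times_{LB}F$, naturally in $i$. Taking the colimit in simplicial spaces gives $E\simeq B\times_{LB}F$. Taking it in categories gives $LE\simeq F$. ∎

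## 3. The category generated by a factorization double category

Let $\delta X$ be the diagonal of a bisimplicial space, so $(\delta X)_n=X_{n,n}$. The functor $L\delta$ preserves colimits and sends the presheaf represented by $([m],[n])$ to $[m]\times[n]$. Hence, as in [RS, Proposition 2.1],
$$\operatorname{Map}(L\delta X,D)\simeq\operatorname{Map}(X,\operatorname{Sq}D).\tag{1}$$

Now fix a factorization double category $X$, and put
$$B=\delta X,\qquad C=LB.$$
Degeneracies give maps $H\to B$ and $V\to B$, and hence functors $H\to C$ and $V\to C$.

We first extend the corner condition to larger grids. For $m\geq1$ we have
$$X_{m,1}\simeq X_{m-1,1}\times_{V_1}X_{1,1}\simeq X_{m-1,1}\times_OH_1,$$
so $X_{m,1}\simeq V_1\times_OH_m$ by induction. Therefore
$$X_{m,1+n}\simeq X_{m,1}\times_{H_m}X_{m,n}\simeq V_1\times_OX_{m,n}.\tag{2}$$
In words, adding a row on top of a grid amounts to choosing a vertical arrow into its top-left vertex. Iterating (2) shows that a grid is determined by its left column and bottom row:
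$$X_{m,n}\simeq V_n\times_OH_m.\tag{3}$$
This also recovers the equivalent forms of the corner condition listed in [J, Proposition 3.1].

For $x,y\in O$, let $\operatorname{Cor}(x,y)$ be the fibre of $H_1\times_OV_1\to O\times O$ over $(x,y)$. It is the space of pairs $x\xrightarrow{h}z\xrightarrow{v}y$ with $h$ horizontal and $v$ vertical.

**Proposition 3.** *Let $x,y\in O$.*

*(a) The map $\operatorname{Cor}(x,y)\to C(x,y)$, $(h,v)\mapsto vh$, is an equivalence.*

*(b) If $vh$ is invertible in $C$, then $h$ is invertible in $H$.*

*Proof.* We construct a left fibration over $C$ with fibres $\operatorname{Cor}(x,y)$ and show that it has an initial object.

**The left fibration.** Let $[n]^+=\{\bot<0<\dots<n\}$, which is functorial in $[n]\in\Delta$. Define a simplicial space $P$ by
$$P_n=X([n],[n]^+).$$
In the second variable, the maps $[n]\subset[n]^+$, $\{\bot\}\subset[n]^+$ and $[n]^+\to\{\bot\}$ induce
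$$p\colon P\to B,\qquad t\colon P\to H,\qquad s\colon H\to P.$$
Thus $p$ deletes the top row of a grid and $t$ keeps only the top row. We have $ts=\mathrm{id}$, and $ps$ is the canonical map $H\to B$. Formula (2) with $m=n$ says exactly that $p$ is a left fibration.

Let $E=H_{x/}\times_HP$, where the pullback is along $t$. An $n$-simplex of $E$ is a diagram in $X$ of the form
$$\begin{array}{ccccccc}
x&\to&z_0&\to&\cdots&\to&z_n\\
&&\downarrow&&&&\downarrow\\
&&y_{00}&\to&\cdots&\to&y_{n0}\\
&&\vdots&&&&\vdots\\
&&y_{0n}&\to&\cdots&\to&y_{nn}.
\end{array}$$
The map $q\colon E\to P\to B$, which keeps only the grid $(y_{ij})$, is a composite of left fibrations. Its fibre over $y$ is $\operatorname{Cor}(x,y)$. By Lemma 2, the induced functor $q\colon LE\to C$ is a left fibration with the same fibre over $y$. Like every left fibration of categories, it is conservative.

**The homotopy.** For an order-preserving map $\alpha\colon[n]\to[1]$, define $c_\alpha\colon[n]^+\to[n]^+$ by
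$$c_\alpha(\bot)=\bot,\qquad c_\alpha(i)=\begin{cases}\bot&\text{if }\alpha(i)=0,\\ i&\text{if }\alpha(i)=1.\end{cases}$$
These maps preserve order, fix $\bot$, and satisfy $c_\alpha\varphi^+=\varphi^+c_{\alpha\varphi}$ for every $\varphi\colon[k]\to[n]$. Hence the maps $X(\mathrm{id},c_\alpha)$ define a homotopy $[1]\times P\to P$ over $H$, from $st$ to $\mathrm{id}_P$. Coherence is automatic, since we are applying $X$ to a natural transformation of ordinary functors $\Delta_{/[1]}\to\Delta\times\Delta$.

At a vertex $v\in P_0=V_1$, this homotopy is an edge of $P$ lying over the edge $v$ of $B$. This holds naturally in $v$, because the composite $[1]\subset[1]^+\xrightarrow{c_{\mathrm{id}}}[1]^+\to[0]^+$ is an isomorphism.

Pulling back along $H_{x/}\to H$ and applying $L$, we obtain functors $s\colon H_{x/}\to LE$ and $t\colon LE\to H_{x/}$, together with a natural transformation $st\Rightarrow\mathrm{id}_{LE}$.

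**The initial object.** Put $e=s(\mathrm{id}_x)$. Since $\mathrm{id}_x$ is initial in $H_{x/}$, we can form the composite
$$\theta\colon\ \mathrm{const}_e\Longrightarrow st\Longrightarrow\mathrm{id}_{LE}.$$
Its component at $(h,v)\in E_0$ is
$$e=(\mathrm{id},\mathrm{id})\longrightarrow(h,\mathrm{id})\longrightarrow(h,v).$$
The first arrow lies over $h$ and the second over $v$. So, naturally in $(h,v)$,
$$q(\theta_{(h,v)})\simeq vh.\tag{4}$$

In particular, $\theta_e$ is invertible because $q$ is conservative. For any $d\in LE$, naturality of $\theta$ shows that the self-equivalence $f\mapsto f\theta_e$ of $LE(e,d)$ is homotopic to the constant map at $\theta_d$. So $LE(e,d)$ is contractible, and $e$ is initial.

Since $e$ is initial and $q$ is a left fibration, we have equivalences over $C$
$$LE\simeq(LE)_{e/}\simeq C_{x/},\qquad d\longmapsto q(\theta_d).$$
Taking fibres over $y$ and using (4) proves (a).

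If $vh$ is invertible, then so is $\theta_{(h,v)}$, by (4) and conservativity of $q$. Applying $t$ gives an equivalence $\mathrm{id}_x\simeq h$ in $H_{x/}$. This proves (b). ∎

**Corollary 4.** *The functors $H\to C$ and $V\to C$ are wide subcategories, and they form a factorization system on $C$.*

*Proof.* Since $H$ is complete, the degeneracy $O\to H_1$ is the inclusion of the components of invertible arrows. By base change, the map
$$V(x,y)\to\operatorname{Cor}(x,y),\qquad v\mapsto(\mathrm{id},v),$$
is the inclusion of the components on which $h$ is invertible. By Proposition 3(a), $V\to C$ is therefore an inclusion of components on mapping spaces. The same argument, using completeness of $V$, applies to $H\to C$.

By Proposition 3(b), every equivalence in $C(x,y)$ lies in $V(x,y)$. Its inverse likewise lies in $V(y,x)$, so it is an equivalence in $V$. Hence $O=V_0\to C_0$ is fully faithful. It is essentially surjective because $O=B_0$ and $C=LB$. So $H_0=V_0\simeq C_0$, and $H$ and $V$ are wide subcategories.

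Finally, Proposition 3(a) says that composition $H_1\times_OV_1\to C_1$ is an equivalence on every fibre over $O\times O$. Lemma 1 completes the proof. ∎

## 4. Proof of the theorem

**$\operatorname{Fact}$ takes values in $\mathrm{DCat}^{\mathrm{OF}}$.** This step is as in [J]. Let $D$ be a factorization system. The simplicial space $\operatorname{Fact}(D)_{m,\bullet}$ is a category: it is the subcategory of $\operatorname{Fun}([m],D)$ whose objects are the functors into $D^h$ and whose arrows have all components in $D^v$. The other direction is symmetric.

A commutative square consists of two triangles with a common long edge, so
$$\operatorname{Fact}(D)_{1,1}\simeq(D^v_1\times_{D_0}D^h_1)\times_{D_1}(D^h_1\times_{D_0}D^v_1).$$
By Lemma 1, the projection to the first factor is an equivalence. This is the corner condition.

**$\operatorname{Fact}$ has a left adjoint.** For $X\in\mathrm{DCat}^{\mathrm{OF}}$, let $\Lambda X=(C,H,V)$ be the factorization system of Corollary 4. A map $X\to\operatorname{Sq}(D)$ lands in $\operatorname{Fact}(D)$ exactly when its transpose $C\to D$ sends $H$ into $D^h$ and $V$ into $D^v$. So (1) restricts to an equivalence
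$$\operatorname{Map}_{\mathrm{OFS}}(\Lambda X,D)\simeq\operatorname{Map}(X,\operatorname{Fact}D),$$
natural in $D$. Thus $\Lambda$ defines a left adjoint of $\operatorname{Fact}\colon\mathrm{OFS}\to\mathrm{DCat}^{\mathrm{OF}}$.

**The unit is an equivalence.** By the definition of $\Lambda X$, the unit $X\to\operatorname{Fact}(\Lambda X)$ is an equivalence on horizontal and on vertical categories. Both sides satisfy (3), so it is an equivalence in every bidegree.

**The counit is an equivalence.** By the triangle identity, $\operatorname{Fact}$ sends the counit to an equivalence. So it suffices to show that $\operatorname{Fact}$ is conservative. If $\operatorname{Fact}(f)$ is an equivalence, then $f$ is an equivalence on both wide subcategories, and in particular on cores. By Lemma 1 it is also an equivalence on spaces of arrows. Hence $f$ is an equivalence of factorization systems. ∎

## References

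[AF] D. Ayala and J. Francis, *Fibrations of ∞-categories*, Higher Structures 4 (2020); arXiv:1702.02681.

[BdB] P. Boavida de Brito, *Segal objects and the Grothendieck construction*, arXiv:1605.00706.

[BLR] T. Blom, F. Loubaton and J. Ruit, *Day convolution for algebraic patterns*, arXiv:2603.29815.

[BS] S. Barkan and J. Steinebrunner, *Segalification and the Boardman–Vogt tensor product*, arXiv:2301.08650.

[F] W. Fisher, *Exchange theorems and coherent duality in six functors*, arXiv:2607.12123.

[G] T. Geiß, *Factorization systems on ∞-categories: un/straightening and monadicity*, arXiv:2608.29261.

[HHLN] R. Haugseng, F. Hebestreit, S. Linskens and J. Nuiten, *Two-variable fibrations, factorisation systems and ∞-categories of spans*, Forum Math. Sigma 11 (2023).

[HTT] J. Lurie, *Higher Topos Theory*, Annals of Mathematics Studies 170, Princeton University Press, 2009.

[J] B. Juran, *On orthogonal factorization systems and double categories*, arXiv:2501.01363.

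[JT] A. Joyal and M. Tierney, *Quasi-categories vs Segal spaces*, Contemp. Math. 431 (2007).

[LS] D. Licata and M. Shulman, *Calculating the fundamental group of the circle in homotopy type theory*, LICS 2013.

[R] N. Rasekh, *Yoneda lemma for simplicial spaces*, arXiv:1711.03160.

[RS] G. Raptis and W. Steimle, *The span-squares adjunction*, arXiv:2606.10052.

[Š] M. Štěpán, *Factorization systems and double categories*, arXiv:2305.06714.

[W] B. L. van der Waerden, *Free products of groups*, Amer. J. Math. 70 (1948).
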